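\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\HS}{HS}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Syzygies of sums and products of ideals of maximal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ideals of maximal minors of the solid submatrices of a generic matrix that are at least as wide as they are tall and reach from the upper or left border to the lower or right border. We prove that their products have linear resolutions, and that every ideal obtained from them by sums, products and intersections has the same graded Betti numbers as its diagonal initial ideal. This settles two conjectures of Almousa and VandeBogert on determinantal facet ideals, one for maximal minors and one for smaller minors, and extends both to all powers. The results hold over every field.
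\end{abstract}

\maketitle

\section{Introduction}

A Gr\"obner degeneration replaces a homogeneous ideal $I$ by a monomial ideal $\ini(I)$ with the same Hilbert function. The graded Betti numbers can only go up in the process, and usually some of them do. When none does, the Betti table of $I$ becomes a combinatorial object. This happens for the ideal of maximal minors of a generic matrix \cite{Boocher}. It is much harder to decide for a sum of such ideals. The resolution is then no longer linear, and the Hilbert function does not rule out cancellations.

The main examples of such sums are the determinantal facet ideals, introduced in \cite{EHHM} for maximal minors and in \cite{AV2} in general. Let $X$ be a generic $m\times n$ matrix, let $2\le r\le m$, and let $\Delta$ be a family of $r$-subsets of $\{1,\dots,n\}$, called facets. The ideal $J_\Delta$ is generated by the $r$-minors of $X$ whose column set is a facet. A \emph{clique} is a set of at least $r$ columns all of whose $r$-subsets are facets. The purpose of this article is to prove two conjectures of Almousa and VandeBogert about the initial ideal of $J_\Delta$ for a diagonal term order.

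\begin{conjA}[{\cite[Conjecture 4.19]{AV1}}]
If $r=m$ and $\Delta$ is lcm-closed, then $J_\Delta$ and $\ini(J_\Delta)$ have the same graded Betti numbers.
\end{conjA}

\begin{conjB}[{\cite[Conjecture 3.4]{AV2}}]
If every maximal clique has exactly $r$ elements and the minors generating $J_\Delta$ form a Gr\"obner basis, then $J_\Delta$ and $\ini(J_\Delta)$ have the same graded Betti numbers.
\end{conjB}

The lcm-closed condition is recalled in Section~\ref{sec:dfi}. The statement of Conjecture~B in \cite{AV2} does not name the term order. We take it to be diagonal, as it is in the result that the conjecture extends.

For $m=2$, Conjecture~A is the conjecture of Ene, Herzog and Hibi on closed graphs \cite{EHH}, which was proved by Peeva \cite{Peeva}. Its analogue for powers was proposed in \cite[Conjecture 6.2]{ERT}, and the linear strand for graphs without $K_4$ is treated in \cite{DFOS}. For general $m$, Conjecture~A was known for the linear strand \cite{AV1}. Conjecture~B was known for unit interval complexes whose cliques overlap so little that their leading terms are coprime \cite[Corollary 3.3]{AV2}.

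We deduce both conjectures from a theorem about a larger class. A \emph{block ideal} is the ideal of maximal minors of a submatrix of $X$ with the following properties: its rows and its columns are consecutive, it is at least as wide as it is tall, its upper left corner lies on the upper or left border of $X$, and its lower right corner lies on the lower or right border. Products of block ideals attached to the northeast corner were studied by Berget, Bruns and Conca \cite{BBC} and by Bruns and Conca \cite{BC}, who proved part (a) of Theorem~\ref{main} in that case. For submatrices consisting of entire rows, the Gr\"obner basis statement in (a) is closely related to Taylor's SAGBI bases for row-convex shapes \cite{Taylor}. Gr\"obner bases of sums of determinantal ideals on adjacent columns were found by Seccia \cite{Seccia}. Rees algebras of special sums of block ideals appear in \cite{ALL,ERT,SZ}.

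Our strategy comes from the work of Celikbas, Dufresne, Fouli, Gorla, Lin, Polini and Swanson on sparse determinantal ideals \cite{Sparse}, which builds on \cite{CHV}. They compare Hilbert functions to show that the initial ideal commutes with powers, and then lift the equations of the monomial Rees algebra to the determinantal one. We show that the initial ideal commutes with all products of block ideals, and then we lift the entire Koszul complex.

The lifting rests on Lemma~\ref{smallest}. Every monomial $w$ lies in a smallest product of initial ideals of block ideals, and this product has a linear resolution and is generated in the degree of $w$. Hence the obstructions to lifting vanish. The outcome is one automorphism of the Koszul complex that works for all sums of products at once, without computing any Betti number.

The following theorem collects the results.

\begin{theorem}\label{main}
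Let $X$ be a generic matrix over a field, and fix a diagonal term order. Let $\cL$ be the set of ideals obtained from block ideals by sums, products and intersections.
\begin{enumerate}[\rm(a)]
\item A product of block ideals has a linear resolution and is an intersection of powers of block ideals. The products of minors that generate it form a Gr\"obner basis.
\item On $\cL$, the initial ideal commutes with sums, products and intersections. Every $I\in\cL$ has the same graded Betti numbers as $\ini(I)$.
\item The Rees algebra of a sum of block ideals is a normal Cohen--Macaulay domain. It has rational singularities in characteristic zero and is $F$-rational in positive characteristic.
\item Conjectures A and B are true. Under the hypotheses of either one, $J_\Delta^k$ and $\ini(J_\Delta)^k$ have the same graded Betti numbers for every $k\ge1$.
\end{enumerate}
\end{theorem}

\section{Notation}\label{sec:notation}

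Let $K$ be a field, $X=(x_{ij})$ an $m\times n$ matrix of indeterminates, and $S=K[X]$. We do not assume $m\le n$. We fix a \emph{diagonal} term order, meaning that the leading term of every minor is the product of the entries on its main diagonal. The ring $S$ is graded by $\mathbb Z^m\times\mathbb Z^n$ through row and column degrees.

Put $d(x_{ij})=j-i$. The variables with $d=p$ occupy the rows from
\[
s(p)=\max\{1,1-p\}\qquad\text{to}\qquad t(p)=\min\{m,n-p\}.
\]
Both $s$ and $t$ are non-increasing functions.

\begin{definition}
A \emph{block} is an interval of integers $F=[p,q]$ with $p\le q$ and $s(p)\le t(q)$. Let $X_F$ be the submatrix with rows $s(p),\dots,t(q)$ and columns $p+s(p),\dots,q+t(q)$. The \emph{block ideal} $I_F$ is the ideal of maximal minors of $X_F$.

An \emph{$F$-path} is a sequence of variables $y_i$, one from each row $i$ of $X_F$, such that
\[
p\le d(y_{s(p)})\le\dots\le d(y_{t(q)})\le q.
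\]
We identify a path with the product of its variables, and write $M_F$ for the ideal generated by the $F$-paths.
\end{definition}

The $X_F$ are exactly the submatrices described in the introduction. The $F$-paths are the leading terms of the maximal minors of $X_F$. If $G\subseteq F$ are blocks, then the rows of $X_F$ are among those of $X_G$, and the columns of $X_G$ are among those of $X_F$. Laplace expansion gives
\begin{equation}\label{incl}
I_G\subseteq I_F\quad\text{and}\quad M_G\subseteq M_F .
\end{equation}

\begin{example}\label{ex}
A submatrix formed by at least $m$ consecutive entire columns is of the form $X_F$. So is a submatrix formed by at most $n$ consecutive entire rows. For $m=3$ and $n=4$, the block $[0,2]$ gives rows $1,2$, the block $[-1,1]$ gives rows $2,3$, and the block $[-1,2]$ gives row $2$. The block $[1,1]$ gives columns $2,3,4$.
\end{example}

For a finite multiset $\Gamma$ of blocks and a block $F$ we set
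\[
I_\Gamma=\prod_{G\in\Gamma}I_G,\qquad M_\Gamma=\prod_{G\in\Gamma}M_G,\qquad e_F(\Gamma)=\#\{G\in\Gamma: G\subseteq F\}.
\]
Empty products equal $S$. We shall use the following result of Conca.

\begin{theorem}[{\cite[Theorem 2.1]{Conca}}]\label{conca}
The products of $k$ maximal minors of a generic matrix form a Gr\"obner basis for a diagonal term order. Thus $\ini(I_F^k)=M_F^k$ for every block $F$ and every $k$.
\end{theorem}

\section{Products of block ideals and their initial ideals}

Let $w$ be a monomial. We regard repeated factors of $w$ as distinct objects. In each row we order the factors by their column, breaking ties arbitrarily. Let $\nu_F(w)$ be the largest number of pairwise disjoint $F$-paths formed by factors of $w$. Then $w\in M_F^k$ if and only if $\nu_F(w)\ge k$. Given $k$ disjoint $F$-paths, we can sort their factors row by row. This gives $F$-paths $Q_1<\dots<Q_k$, where the inequalities hold in every row.

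Suppose that $w$ contains a $G$-path, with $G=[p,q]$. The \emph{leftmost} $G$-path $\pi$ is defined greedily. In row $s(p)$ take the first factor with $d\ge p$. In each later row take the first factor whose $d$-value is at least that of the previous choice. For a path $Q$ in $w$ belonging to any block, and rows $i,i+1$ common to $\pi$ and $Q$, the construction gives
\begin{equation}\label{greedy}
\pi(i)\le Q(i)\ \Longrightarrow\ \pi(i+1)\le Q(i+1).
\end{equation}
In particular $\pi$ lies weakly to the left of every $G$-path in $w$, so it is itself a $G$-path.

\begin{lemma}\label{remove}
Let $\pi$ be the leftmost $G$-path in $w$, where $G=[p,q]$, and let $w'=w/\pi$. Let $F=[p',q']$ be a block with $q'\ge q$.
\begin{enumerate}[\rm(a)]
\item If $p'\le p$, then $\nu_F(w')=\nu_F(w)-1$.
\item Suppose that $p'>p$. If $X_F$ and $X_G$ have no common row, then $\nu_F(w')=\nu_F(w)$. Otherwise $[p,q']$ is a block and
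\[
\nu_F(w')\ge\min\{\nu_F(w),\ \nu_{[p,q']}(w)-1\}.
\]
\item If $p'>p$ and $w$ contains no $[p',q]$-path, then $\nu_F(w')=\nu_F(w)$.
\end{enumerate}
\end{lemma}

In (c) the hypothesis includes the case where $[p',q]$ is not a block.

\begin{proof}
(a) The restriction of $\pi$ to the rows of $X_F$ is an $F$-path, so $\nu_F(w')\le\nu_F(w)-1$. Let $Q_1<\dots<Q_k$ be $F$-paths in $w$. For $l<k$ put
\[
Q_l'(i)=\begin{cases}Q_l(i)&\text{if }Q_l(i)<\pi(i),\\ Q_{l+1}(i)&\text{otherwise.}\end{cases}
\]
By \eqref{greedy}, $Q'_l$ is an initial part of $Q_l$ followed by a final part of $Q_{l+1}$. Hence it is an $F$-path. These $k-1$ paths are disjoint and avoid $\pi$.

(b) The first assertion is clear. In the other case the common rows are $s(p),\dots,t(q')$, so $[p,q']$ is a block. Let $e$ be the minimum in the statement. Choose $F$-paths $Q_1<\dots<Q_e$ and $[p,q']$-paths $R_0<\dots<R_e$ in $w$. By the choice of $\pi(s(p))$ and by \eqref{greedy}, we have $\pi\le R_0$ on the common rows. Let $Q'_l$ be $Q_l$ on the rows above $s(p)$, and the row-wise maximum of $Q_l$ and $R_l$ on the remaining rows. Then $Q'_1<\dots<Q'_e$ are $F$-paths that avoid $\pi$.

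(c) If an $F$-path $Q$ met $\pi$, then following $Q$ to the common factor and $\pi$ afterwards would give a $[p',q]$-path. So every $F$-path in $w$ avoids $\pi$.
\end{proof}

List the members of $\Gamma$ as $G_1,\dots,G_k$ with non-decreasing right endpoints. The \emph{greedy procedure} removes from a monomial its leftmost $G_1$-path, then the leftmost $G_2$-path of what is left, and so on.

\begin{proposition}\label{intersection}
We have $M_\Gamma=\bigcap_F M_F^{e_F(\Gamma)}$. The greedy procedure can be carried to the end on every monomial of this ideal.
\end{proposition}

\begin{proof}
The inclusion $\subseteq$ follows from \eqref{incl}. Suppose that $\nu_F(w)\ge e_F(\Gamma)$ for all $F$. Then $w$ contains a $G_1$-path. Let $w'$ be the result of removing the leftmost one, and let $\Gamma'=\{G_2,\dots,G_k\}$. By induction on $k$, it suffices to show that $\nu_F(w')\ge e_F(\Gamma')$ for all $F$.

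Write $G_1=[p,q]$ and $F=[p',q']$. We may assume $e_F(\Gamma')>0$, and then $q'\ge q$. If $p'\le p$, then $e_F(\Gamma')=e_F(\Gamma)-1$ and Lemma~\ref{remove}(a) applies. If $p'>p$, then $e_F(\Gamma')=e_F(\Gamma)$. Moreover, when $[p,q']$ is a block it contains both $F$ and $G_1$, so
\[
\nu_{[p,q']}(w)\ge e_{[p,q']}(\Gamma)\ge e_F(\Gamma)+1.
\]
Now Lemma~\ref{remove}(b) applies.
\end{proof}

\begin{proposition}\label{linear}
The ideal $M_\Gamma$ has a linear resolution.
\end{proposition}

\begin{proof}
For a monomial $w\in M_\Gamma$, let $\sigma(w)$ be the word listing the columns of the variables chosen by the greedy procedure, in the order in which they are chosen. Let $g(w)$ be the product of these variables. It is a minimal generator of $M_\Gamma$ that divides $w$, and $\sigma(g(w))=\sigma(w)$. Distinct generators have distinct words. If $w$ divides $w'$, then $\sigma(w')\le\sigma(w)$ lexicographically.

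Order the generators by their words. Suppose that $g'$ precedes $g$ and divides $gh$. Then $\sigma(gh)\le\sigma(g')<\sigma(g)$. At the first step where the procedures for $gh$ and $g$ differ, the former chooses a variable $y$ that is not available to the latter. Hence $y$ divides $h$. Since $\sigma(gh)\le\sigma(gy)\le\sigma(g)$, the procedure for $gy$ agrees with both before that step. At that step $y$ is available to it, so $\sigma(gy)<\sigma(g)$. Therefore $gy$ is divisible by a generator that precedes $g$.

This shows that $M_\Gamma$ has linear quotients. As it is generated in one degree, it has a linear resolution by \cite[Lemma 4.1]{CH}.
\end{proof}

We pass from monomials to minors by the argument used in \cite{BBC,BC}.

\begin{theorem}\label{products}
For every finite multiset $\Gamma$ of blocks,
\[
I_\Gamma=\bigcap_F I_F^{e_F(\Gamma)}\qquad\text{and}\qquad \ini(I_\Gamma)=M_\Gamma .
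\]
Moreover, $I_\Gamma$ has a linear resolution.
\end{theorem}

\begin{proof}
Let $I'$ be the intersection. It contains $I_\Gamma$ by \eqref{incl}. Theorem~\ref{conca} and Proposition~\ref{intersection} give
\[
M_\Gamma\subseteq\ini(I_\Gamma)\subseteq\ini(I')\subseteq\bigcap_F M_F^{e_F(\Gamma)}=M_\Gamma .
\]
So $I_\Gamma$ and $I'$ have the same Hilbert function, and they are equal. The last assertion follows from Proposition~\ref{linear}, because Betti numbers do not decrease on passing to the initial ideal.
\end{proof}

In Example~\ref{ex}, after discarding redundant terms, the theorem reads
\[
I_{[0,2]}I_{[-1,1]}=I_{[0,2]}\cap I_{[-1,1]}\cap I_{[-1,2]}^2.
\]

\section{The syzygies of sums of products}

We first attach a product of block ideals to every monomial.

\begin{lemma}\label{smallest}
For every monomial $w$ there is a multiset $\Gamma(w)$ of blocks such that $w$ is a minimal generator of $M_{\Gamma(w)}$ and $e_F(\Gamma(w))=\nu_F(w)$ for all $F$.
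\end{lemma}

\begin{proof}
We use induction on the degree, starting with $\Gamma(1)=\emptyset$. If $w\ne1$, then $w$ contains a path, because each single row of $X$ comes from a block. Among the blocks $[p,q]$ for which $w$ contains a path, choose $G$ with $q$ minimal, and then with $p$ maximal. Let $w'$ be obtained by removing the leftmost $G$-path.

Let $F=[p',q']$. If $q'<q$, then $\nu_F(w)=\nu_F(w')=0$. If $q'\ge q$, then parts (a) and (c) of Lemma~\ref{remove} show that $\nu_F(w)-\nu_F(w')$ is $1$ when $G\subseteq F$ and $0$ otherwise. So we obtain $\Gamma(w)$ by adding $G$ to $\Gamma(w')$.
\end{proof}

Write $I_w=I_{\Gamma(w)}$ and $M_w=M_{\Gamma(w)}$. By Theorem~\ref{products} we have $I_w=\bigcap_F I_F^{\nu_F(w)}$ and $\ini(I_w)=M_w$. Since $w\in M_\Gamma$ implies $\nu_F(w)\ge e_F(\Gamma)$ for all $F$, we get
\begin{equation}\label{carrier}
w\in M_\Gamma\ \Longrightarrow\ I_w\subseteq I_\Gamma .
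\end{equation}
In particular $I_v\subseteq I_w$ whenever $v\in M_w$.

Let $\cK$ be the Koszul complex on the variables of $S$, with exterior generators $\epsilon_{ij}$ and $\partial\epsilon_{ij}=x_{ij}$. For an ideal $I$ put $\cK(I)=I\cK$, so that $H_i(\cK(I))=\Tor_i^S(I,K)$. The complex $\cK$ has a $K$-basis of \emph{terms} $w\epsilon_T$, where $w$ is a monomial and $T$ is a set of variables. The \emph{weight} of this term is the monomial $w\prod_{x\in T}x$. Weights are compared by the term order, and $\partial$ preserves them. For $0\ne\eta\in\cK$, let $\ini(\eta)$ be the component of largest weight. If $\eta$ is a cycle of $\cK(I)$, then $\ini(\eta)$ is a cycle of $\cK(\ini(I))$.

The next proof follows the pattern of the acyclic carrier lemma, with $\cK(I_w)$ as the carrier of $w\epsilon_T$.

\begin{theorem}\label{lift}
There is a $K$-linear automorphism $\Phi$ of the complex $\cK$, preserving the homological degree and the $\mathbb Z^m\times\mathbb Z^n$-grading, such that for every term $b=w\epsilon_T$:
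\begin{enumerate}[\rm(i)]
\item all terms of $\Phi(b)-b$ have smaller weight than $b$;
\item $\Phi(b)\in\cK(I_w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We define $\Phi(w\epsilon_T)$ by induction on $|T|$. Let $\Phi(w)$ be a product of minors in $I_w$ with leading term $w$, which exists by Lemma~\ref{smallest}.

Let $b=w\epsilon_T$ with $|T|\ge1$, and suppose that $\Phi$ is defined, satisfies (i) and (ii), and commutes with $\partial$ in lower homological degrees. Put $b_0=\Phi(w)\epsilon_T$ and
\[
\eta=\Phi(\partial b)-\partial b_0 .
\]
The monomials that appear in $\partial b$ are multiples of $w$. So $\eta$ lies in $\cK(I_w)$ by (ii) and \eqref{carrier}. It is a cycle, its coefficients have degree $\deg w+1$, and by (i) all its terms have smaller weight than $b$.

We claim that $\eta=\partial\zeta$ for some $\zeta\in\cK(I_w)$ all of whose terms have smaller weight than $b$. Suppose that $\eta\ne0$. The ideal $M_w$ is generated in degree $\deg w$ and has a linear resolution. Hence every cycle of $\cK(M_w)$ with coefficients of degree $\deg w+1$ is a boundary. So $\ini(\eta)=\partial\zeta_0$, where $\zeta_0\in\cK(M_w)$ is homogeneous of the same weight as $\ini(\eta)$. Let $\zeta_1$ be obtained from $\zeta_0$ by replacing each term $v\epsilon_U$ with $\Phi(v)\epsilon_U$. Then $\zeta_1\in\cK(I_w)$ by \eqref{carrier}, and $\ini(\zeta_1)=\zeta_0$. Thus $\eta-\partial\zeta_1$ is a cycle of $\cK(I_w)$ whose terms have smaller weight than $\ini(\eta)$. There are finitely many weights of a given degree, so repeating this step proves the claim.

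Set $\Phi(b)=b_0+\zeta$. Then $\partial\Phi(b)=\Phi(\partial b)$, and (i) and (ii) hold. Every step respects the $\mathbb Z^m\times\mathbb Z^n$-grading. By (i), $\Phi$ is unitriangular on each graded component, hence bijective.
\end{proof}

\begin{theorem}\label{betti}
Let $I=\sum_\alpha I_{\Gamma_\alpha}$ be a sum of products of block ideals, and let $N=\sum_\alpha M_{\Gamma_\alpha}$. Then $\ini(I)=N$, and $\Phi$ maps $\cK(N)$ isomorphically onto $\cK(I)$. In particular, $I$ and $\ini(I)$ have the same $\mathbb Z^m\times\mathbb Z^n$-graded Betti numbers.
\end{theorem}

\begin{proof}
By (ii) and \eqref{carrier}, $\Phi$ maps $\cK(M_\Gamma)$ into $\cK(I_\Gamma)$ for every $\Gamma$. It is injective, and the two sides have the same Hilbert function by Theorem~\ref{products}. So $\Phi(\cK(M_\Gamma))=\cK(I_\Gamma)$. Taking sums gives $\Phi(\cK(N))=\cK(I)$. In homological degree $0$ this says $\Phi(N)=I$, and then $\ini(I)=N$ by (i).
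\end{proof}

\begin{corollary}\label{lattice}
The set $\cL$ consists of the sums of products of block ideals. For $I,I'\in\cL$ we have
\[
\ini(I+I')=\ini(I)+\ini(I'),\quad \ini(II')=\ini(I)\ini(I'),\quad \ini(I\cap I')=\ini(I)\cap\ini(I').
\]
\end{corollary}

\begin{proof}
Let $I,I'$ be sums of products, with initial ideals $N,N'$. Then $I+I'$ and $II'$ are sums of products, and Theorem~\ref{betti} gives their initial ideals. Since $\Phi$ is bijective, $I\cap I'=\Phi(N\cap N')$, which has initial ideal $N\cap N'$. For a monomial $w\in N\cap N'$ we have $\Phi(w)\in I_w\subseteq I\cap I'$ by \eqref{carrier}. So $I\cap I'$ is the sum of these $I_w$, and finitely many of them suffice.
\end{proof}

As in \cite{Sparse}, the commutation with powers lets us transfer properties from the monomial Rees algebra.

\begin{corollary}\label{rees}
Let $J$ be a sum of block ideals. The Rees algebra $\cR(J)$ is a normal Cohen--Macaulay domain. It has rational singularities if $\operatorname{char}K=0$ and is $F$-rational if $\operatorname{char}K>0$.
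\end{corollary}

\begin{proof}
Let $N=\ini(J)$. By Corollary~\ref{lattice}, $\cR(N)$ is an initial algebra of $\cR(J)$. By \cite[Corollary 2.3]{CHV}, the stated properties hold as soon as this initial algebra is normal. So we must show that $w^c\in N^{ck}$ implies $w\in N^k$, for monomials $w$ and $c\ge1$.

By \eqref{incl} we may write $J=I_{G_1}+\dots+I_{G_h}$, where both endpoints of $G_l$ increase with $l$. By Proposition~\ref{intersection}, $w\in N^k$ if and only if the system
\[
z_l\ge0,\qquad \sum_l z_l\ge k,\qquad \sum_{G_l\subseteq F}z_l\le\nu_F(w)\ \text{ for all }F
\]
has an integer solution. By Menger's theorem, $\nu_F(w)$ is the least sum of the exponents of $w$ over a set of variables that meets all $F$-paths. Hence $\nu_F(w^c)=c\,\nu_F(w)$, and $w^c\in N^{ck}$ gives a rational solution. Each inequality involves a set of consecutive indices $l$, so the matrix of the system is totally unimodular. Therefore there is an integer solution.
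\end{proof}

\section{The Betti numbers of determinantal facet ideals}\label{sec:dfi}

Let $\Delta$ be a family of $r$-subsets of $\{1,\dots,n\}$, with $2\le r\le m$. For a clique $C$, let $N_C$ be the ideal generated by the leading terms of the $r$-minors with columns in $C$. Let $N_\Delta$ be the sum of the $N_C$. We consider two situations.
\begin{enumerate}
\item[(A)] We have $r=m$ and $\Delta$ is \emph{lcm-closed} \cite{AV1}. This means that if $C,D$ are maximal cliques, and two minors with columns in $C$ and in $D$ have leading terms $u,v$ that are not coprime, then some minor with columns in $C\cap D$ has a leading term dividing $\lcm(u,v)$.
\item[(B)] There is no clique with $r+1$ elements, and the minors generating $J_\Delta$ form a Gr\"obner basis.
\end{enumerate}

The cliques need not be intervals, so Theorem~\ref{betti} does not apply directly. We show that they become intervals once some columns are duplicated. Call two distinct maximal cliques $C,D$ \emph{linked} if some variable occurs in the generators of both $N_C$ and $N_D$. Write $C\prec D$ if the sets $C\setminus D$, $C\cap D$ and $D\setminus C$ are nonempty and each lies entirely to the left of the next. For traceable complexes, the relation between lcm-closed and unit interval complexes was noted in \cite{BSV}.

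\begin{lemma}\label{caseA}
Assume {\rm(A)}. If $C,D$ are linked, then $|C\cap D|\ge m$, and $C\prec D$ or $D\prec C$.
\end{lemma}

\begin{proof}
The bound on $E=C\cap D$ is immediate from (A). Take $a\in C\setminus D$ and $b\in D\setminus C$, say with $a<b$. It suffices to show that $E$ lies between $a$ and $b$, since $a$ and $b$ are arbitrary.

Otherwise choose $W=\{w_1<\dots<w_m\}\subseteq E$ that does not lie between $a$ and $b$. Let $k\le l$ be the numbers of elements of $W$ below $a$ and below $b$. Then $(k,l)\ne(0,m)$. Put $j=\min\{k+1,m\}$, and let $U$ and $V$ be obtained from $W$ by exchanging $w_j$ for $a$ and for $b$. List these sets increasingly. The set $U$ differs from $W$ exactly in position $j$. The set $V$ differs from $W$ exactly in position $j$ if $k=l$, and exactly in positions $k+1,\dots,l$ if $k<l$. So $U$ and $V$ agree in some position, and both differ from $W$ in position $j$.

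Apply (A) to the minors with columns $U$ and $V$. The resulting minor has its columns in $(U\cup V)\cap E\subseteq W\setminus\{w_j\}$. This set has only $m-1$ elements, a contradiction.
\end{proof}

The same conclusion takes more work in case (B). We begin with a consequence of the Gr\"obner basis hypothesis.

\begin{lemma}\label{swap}
Assume {\rm(B)}. Let $u,v$ be the leading terms of two of the minors generating $J_\Delta$, and let $w=\lcm(u,v)$. Suppose that $x_{i,a}x_{i+1,b}$ divides $u$ and $x_{i,a}x_{i+1,b'}$ divides $v$, where $a<b<b'$. Then
\[
w'=w\,\frac{x_{i,b}\,x_{i+1,a}}{x_{i,a}\,x_{i+1,b}}\in N_\Delta .
\]
\end{lemma}

\begin{proof}
For monomials with the same row and column degrees, write $z\trianglelefteq z'$ if every northwest submatrix of $X$ contains at most as many factors of $z$ as of $z'$. This is a partial order compatible with multiplication. Every term of a minor is $\trianglelefteq$ its leading term. Hence the normal form of a monomial $z$ modulo $J_\Delta$ involves only monomials $\trianglelefteq z$.

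Suppose that $w'\trianglelefteq z\trianglelefteq w$. The counts for $w$ and $w'$ differ only for submatrices whose last row is $i$. So $z$ agrees with $w$ outside rows $i,i+1$, and its factors in those two rows lie in columns $a,b,b'$. Its single factor in row $i$ lies in a column between $a$ and $b$. Thus $z=w$ or $z=w'$.

Let $f,g$ be the two minors, and let $h=(w/u)f-(w/v)g$. Every monomial of $h$ is strictly below $w$ for $\trianglelefteq$. The coefficient of $w'$ in $(w/u)f$ is $-1$. In $(w/v)g$ it is $0$, since $x_{i+1,b}$ divides $w/v$ but not $w'$. If $w'\notin N_\Delta$, it follows that $w'$ has coefficient $-1$ in the normal form of $h$. This is impossible because $h\in J_\Delta$.
\end{proof}

\begin{lemma}\label{caseB}
Assume {\rm(B)}. Let $C=\{c_1<\dots<c_r\}$ and $D=\{d_1<\dots<d_r\}$ be facets, and let $0\le\delta\le m-r$. If $c_{p+\delta}=d_p$ for one $p$ with $1\le p\le r-\delta$, then this holds for all such $p$.
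\end{lemma}

\begin{proof}
We use induction on $\delta$ and work in $r+\delta$ consecutive rows, numbered $1,\dots,r+\delta$. Let $u$ be the leading term of the minor with columns $C$ and the first $r$ rows. Let $v$ be that of the minor with columns $D$ and the last $r$ rows. Write $u_i$ and $v_i$ for the columns of their factors in row $i$. The hypotheses, and the assertion for each $\delta$, are invariant under rotating $X$ by $180^\circ$.

\emph{The case $\delta=0$.} We must show that distinct facets cannot agree in any position. Suppose first that two such facets have union $U=\{a_1<\dots<a_{r+1}\}$. Write $U_k=U\setminus\{a_k\}$. If $U_k$ and $U_l$ are facets with $1<k<l$, then Lemma~\ref{swap} with $i=k-1$ shows that $U_{k-1}$ is a facet. By symmetry, if they are facets with $k<l<r+1$, then so is $U_{l+1}$. Facets $U_k,U_l$ with $k<l$ that agree in some position satisfy $k>1$ or $l<r+1$. So we obtain two facets with consecutive indices, and then all the $U_k$. This makes $U$ a clique, which is excluded. In particular we are done if $r=2$.

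For $r\ge3$, choose distinct facets $C,D$ that agree in some position and differ in as few positions as possible. By symmetry we may assume $c_i=d_i$ and $c_{i+1}<d_{i+1}$ for some $i$. Lemma~\ref{swap} gives a facet $H=\{h_1<\dots<h_r\}$ with $h_i=c_{i+1}$, $h_{i+1}=d_{i+1}$, and $h_k\in\{c_k,d_k\}$ for all other $k$. It agrees with $D$ in position $i+1$ and differs from $D$ in position $i$. By minimality, $h_k=c_k$ for all $k\ne i,i+1$. Then $H$ and $C$ agree in some position and their union has $r+1$ elements. We have just seen that this is impossible.

\emph{The case $\delta\ge1$.} Suppose that the assertion fails. By symmetry there is an $i$ with $\delta+1\le i\le r-1$ such that $u_i=v_i=a$ and $u_{i+1}\ne v_{i+1}$. Let $b<b'$ be the numbers $u_{i+1},v_{i+1}$ in increasing order. Lemma~\ref{swap} gives a generator $h$ of $N_\Delta$ that divides $w'$. Let $H$ be its set of columns. The monomial $h$ skips exactly $\delta$ of our $r+\delta$ rows.

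Suppose that $h$ shares a factor with $u$ and skips $\sigma<\delta$ rows above that factor. The inductive hypothesis for $C,H$ and $\sigma$ shows that $H$ begins with $c_{\sigma+1},\dots,c_r$. Since $\sigma<i$, we conclude:
\begin{equation}\label{top}
a\in H,\text{ and the next element of $H$ is }u_{i+1}.
\end{equation}
Similarly, suppose that $h$ shares a factor with $v$ and skips $\sigma<\delta$ rows below that factor. Then $H$ ends with $d_1,\dots,d_{r-\sigma}$, and so
\begin{equation}\label{bottom}
a\in H,\text{ and the next element of $H$ is }v_{i+1}.
\end{equation}

Assume first that $h$ uses both rows $i$ and $i+1$. Its factors there must be $x_{i,b}$ and $x_{i+1,b'}$. Hence $a\notin H$, and neither \eqref{top} nor \eqref{bottom} holds. The only factor of $w'$ in row $1$ belongs to $u$, so $h$ skips row $1$. Likewise $h$ skips row $r+\delta$. Therefore $h$ skips fewer than $\delta$ rows on each side of $x_{i+1,b'}$. This variable is a factor of $u$ or of $v$, which is a contradiction.

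Assume now that $h$ skips row $i$ or row $i+1$. Then $h$ has at least $i-\delta$ factors above row $i$, where $v$ has only $i-\delta-1$. So $h$ shares a factor with $u$ above row $i$, and \eqref{top} holds. Also $h$ has at least $r-i$ factors below row $i+1$, where $u$ has only $r-i-1$. So $h$ shares a factor with $v$ below row $i+1$, and \eqref{bottom} holds. This contradicts $u_{i+1}\ne v_{i+1}$.
\end{proof}

\begin{proposition}\label{components}
Assume {\rm(A)} or {\rm(B)}. Let $\mathcal C$ be a connected component of the graph whose vertices are the maximal cliques and whose edges are the linked pairs. Then every member of $\mathcal C$ is an interval of the ordered set $\bigcup_{C\in\mathcal C}C$.
\end{proposition}

\begin{proof}
We first check two facts.
\begin{enumerate}[(1)]
\item Linked cliques are comparable under $\prec$.
\item If $C$ is linked to $D$ and $C\prec D$, then $x_{r,\max C}$ occurs in $N_D$. If instead $D\prec C$, then $x_{m-r+1,\min C}$ occurs in $N_D$.
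\end{enumerate}
In case (A) both follow from Lemma~\ref{caseA}. In case (B), the column in position $p$ of a facet $D$ occurs in $N_D$ exactly in rows $p,\dots,m-r+p$. So linked facets share a column whose two positions differ by some $\delta\le m-r$. By Lemma~\ref{caseB}, $\delta\ge1$, and the last $r-\delta$ elements of one facet are the first $r-\delta$ elements of the other. This proves (1). If $C\prec D$, then $\max C$ has position $r-\delta$ in $D$, so it occurs in row $r$. The other half of (2) is symmetric.

Take a longest sequence $C_1\prec\dots\prec C_k$ in $\mathcal C$ whose consecutive members are linked. Each $C_{i+1}$ consists of a final segment of $C_i$ followed by larger elements. So each $C_i$ is an interval of $C_1\cup\dots\cup C_k$.

Suppose that the sequence does not exhaust $\mathcal C$. Then some $D$ outside it is linked to some $C_i$. By (1) and symmetry we may assume $C_i\prec D$, and we take $i$ maximal with these two properties. If $i=k$, we can append $D$. If $i<k$, then $D$ and $C_{i+1}$ are linked by (2), and $D\prec C_{i+1}$ by maximality of $i$. So we can insert $D$. In both cases the sequence was not longest.
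\end{proof}

We can now prove the two conjectures. The last step is a comparison of Hilbert series, as in \cite{Sparse,GMN}.

\begin{theorem}\label{dfi}
Assume {\rm(A)} or {\rm(B)}. For every $k\ge1$ we have $\ini(J_\Delta^k)=N_\Delta^k$, and the ideals $J_\Delta^k$ and $N_\Delta^k$ have the same graded Betti numbers.
\end{theorem}

\begin{proof}
Form a generic matrix $X'$ with $m$ rows as follows. For each component $\mathcal C$ in Proposition~\ref{components}, take a separate copy of the columns in $\bigcup_{C\in\mathcal C}C$, in their original order. Place these copies side by side, and append the columns of $X$ that lie in no facet. Each maximal clique is now an interval of columns of $X'$.

Let $J'$ and $N'$ be the ideals of $S'=K[X']$ that correspond to $J_\Delta$ and $N_\Delta$. In case (A), $J'$ is a sum of block ideals of $X'$. In case (B), it is a sum of block ideals of the transpose of $X'$. By Theorem~\ref{betti}, $(J')^k$ and $(N')^k$ have the same graded Betti numbers. Let $H(z)$ be the common Hilbert series of their quotient rings.

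Let $\varphi:S'\to S$ identify the copies of each variable. It maps $(J')^k$ onto $J_\Delta^k$ and $(N')^k$ onto $N_\Delta^k$. Cliques in different components are not linked, so at most one copy of each variable occurs in $N'$. Hence $\ker\varphi$ is generated by differences of variables $\ell_1,\dots,\ell_c$ that form a regular sequence on $S'$ and on $S'/(N')^k$. In particular,
\[
\HS_{S/N_\Delta^k}(z)=(1-z)^cH(z).
\]

Let $Z_i$ be the annihilator of $\ell_i$ in $S'/((J')^k,\ell_1,\dots,\ell_{i-1})$. The exact sequences given by multiplication by the $\ell_i$ yield
\[
\HS_{S/J_\Delta^k}(z)=(1-z)^cH(z)+\sum_{i=1}^c z(1-z)^{c-i}\HS_{Z_i}(z).
\]
If some $Z_i$ were nonzero, the lowest term of the last sum would have a positive coefficient. But $N_\Delta^k\subseteq\ini(J_\Delta^k)$, so the Hilbert function of $S/J_\Delta^k$ is at most that of $S/N_\Delta^k$. Therefore all $Z_i$ vanish, and $\ini(J_\Delta^k)=N_\Delta^k$. The $\ell_i$ form a regular sequence on both $S'/(J')^k$ and $S'/(N')^k$, so $\varphi$ preserves the graded Betti numbers of both.
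\end{proof}

Theorem~\ref{main} is the combination of Theorems~\ref{products}, \ref{betti} and~\ref{dfi} with Corollaries~\ref{lattice} and~\ref{rees}. We end with a comment on the hypotheses.

\begin{remark}
The condition on the corners of a block cannot be dropped from Theorem~\ref{products}. Let $X$ be a $2\times3$ matrix with maximal minors $f_{12},f_{13},f_{23}$, and let $I$ be the ideal they generate. The ideal $L=(x_{11},x_{12})$ comes from a solid submatrix whose lower right corner is on neither the lower nor the right border. The product $IL$ contains
\[
x_{12}f_{13}-x_{11}f_{23}=x_{13}f_{12}.
\]
The leading term of this cubic involves $x_{13}$, and no generator of $\ini(I)L$ does. Hence $\ini(IL)\ne\ini(I)\ini(L)$. Our arguments also depend on the term order being diagonal, and we make no claim about other orders.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALL} A. Almousa, K.-N. Lin and W. Liske, \emph{Rees algebras of unit interval determinantal facet ideals}, arXiv:2008.10950.

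\bibitem{AV1} A. Almousa and K. VandeBogert, \emph{Linear strands of initial ideals of determinantal facet ideals}, arXiv:2101.07279.

\bibitem{AV2} A. Almousa and K. VandeBogert, \emph{Determinantal facet ideals for smaller minors}, arXiv:2006.14434.

\bibitem{BSV} B. Benedetti, L. Seccia and M. Varbaro, \emph{Hamiltonian paths, unit-interval complexes, and determinantal facet ideals}, arXiv:2101.09243.

\bibitem{BBC} A. Berget, W. Bruns and A. Conca, \emph{Ideals generated by superstandard tableaux}, in: Commutative Algebra and Noncommutative Algebraic Geometry, MSRI Publications, 2015.

\bibitem{Boocher} A. Boocher, \emph{Free resolutions and sparse determinantal ideals}, Math. Res. Lett. 19 (2012).

\bibitem{BC} W. Bruns and A. Conca, \emph{Products of Borel fixed ideals of maximal minors}, Adv. in Appl. Math. 91 (2017).

\bibitem{Sparse} E. Celikbas, E. Dufresne, L. Fouli, E. Gorla, K.-N. Lin, C. Polini and I. Swanson, \emph{Rees algebras of sparse determinantal ideals}, arXiv:2101.03222.

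\bibitem{Conca} A. Conca, \emph{Gr\"obner bases of powers of ideals of maximal minors}, J. Pure Appl. Algebra 121 (1997).

\bibitem{CH} A. Conca and J. Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. 54 (2003).

\bibitem{CHV} A. Conca, J. Herzog and G. Valla, \emph{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. 474 (1996).

\bibitem{DFOS} A. Dohadwala, B. Flores-Silva, A. Orozco-Moya and Z. Siegelnickel, \emph{Linear strands of powers of certain binomial edge ideals}, arXiv:2601.10842.

\bibitem{EHH} V. Ene, J. Herzog and T. Hibi, \emph{Cohen--Macaulay binomial edge ideals}, Nagoya Math. J. 204 (2011).

\bibitem{EHHM} V. Ene, J. Herzog, T. Hibi and F. Mohammadi, \emph{Determinantal facet ideals}, Michigan Math. J. 62 (2013).

\bibitem{ERT} V. Ene, G. Rinaldo and N. Terai, \emph{Powers of binomial edge ideals with quadratic Gr\"obner bases}, arXiv:2009.08341.

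\bibitem{GMN} E. Gorla, J. Migliore and U. Nagel, \emph{Gr\"obner bases via linkage}, J. Algebra 384 (2013).

\bibitem{Peeva} I. Peeva, \emph{Closed binomial edge ideals}, J. Reine Angew. Math. 803 (2023).

\bibitem{Seccia} L. Seccia, \emph{Knutson ideals of generic matrices}, Proc. Amer. Math. Soc. 150 (2022).

\bibitem{SZ} Y.-H. Shen and G. Zhu, \emph{Powers of generalized binomial edge ideals of path graphs}, Internat. J. Algebra Comput. 34 (2024).

\bibitem{Taylor} B. D. Taylor, \emph{A straightening algorithm for row-convex tableaux}, J. Algebra 236 (2001).

\end{thebibliography}

\end{document}
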